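# Isometric embeddings of spaces of Kähler potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all continuous distance preserving maps, and all totally geodesic maps, from the space of Kähler potentials of one compact Kähler manifold into that of another. We assume neither surjectivity nor any relation between the dimensions. Each such map is given by Calabi's ansatz, applied to a fibration of a finite cover of the second manifold over a product of copies of the first.

## 1. Introduction

Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $n\ge1$, and let
$$\mathcal H=\{u\in C^\infty(X):\ \omega_u=\omega+i\partial\bar\partial u>0\},$$
with the $C^\infty$ topology. For $u\in\mathcal H$ write $g_u$ for the Riemannian metric of $\omega_u$, $\langle\ ,\ \rangle_u$ for the induced inner product of covectors, and $\mu_u$ for its volume measure, normalized to have mass one. Mabuchi's metric assigns to $\xi\in T_u\mathcal H=C^\infty(X)$ the length $\|\xi\|_u=(\int_X\xi^2d\mu_u)^{1/2}$. By a theorem of Chen [Ch], it defines a distance $d$ on $\mathcal H$. The covariant derivative along a curve $u_t$ is
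$$\nabla_t\xi=\dot\xi-\tfrac12\langle d\dot u,d\xi\rangle_u. \tag{1.1}$$
The Monge–Ampère energy $E:\mathcal H\to\mathbb R$ is defined by $E(0)=0$ and $E_*\xi=\int_X\xi\,d\mu_u$.

Mabuchi, Semmes and Donaldson [M, Se, Do] found that $\mathcal H$ behaves as a symmetric space of noncompact type attached to the group of Hamiltonian diffeomorphisms. Its local symmetries were constructed in [Se, BCKR]. Lempert [L] showed that the differential of a local isometry comes from a symplectic diffeomorphism. Darvas [Da3] then proved that differentiable isometries of $\mathcal H$ onto itself come from holomorphic or antiholomorphic automorphisms of $X$, up to the map $u\mapsto u-2E(u)$.

These results concern invertible maps. The broader problem, familiar from finite dimensional symmetric spaces, is to find all the ways in which one such space can be mapped totally geodesically into another. We solve this problem for spaces of Kähler potentials.

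Fix a second connected compact Kähler manifold $(Y,\sigma)$, of dimension $m$, with space of potentials $\mathcal H'$. A smooth map $F$ from an open $\mathcal U\subset\mathcal H$ to $\mathcal H'$ is *totally geodesic* if $F_*$ commutes with (1.1), that is,
$$D^2F(\xi,\eta)=\tfrac12\langle dF_*\xi,dF_*\eta\rangle_{F(u)}-\tfrac12F_*\langle d\xi,d\eta\rangle_u. \tag{1.2}$$
Since initial data of geodesics are dense [L, Section 2], it is the same to require that $F$ take geodesics to geodesics. Such maps turn out to be governed by the following finite dimensional structure.

**Definition 1.1.** A *Calabi fibration* of $(Y,\sigma)$ over $(X,\omega)$ consists of a connected finite unramified Galois cover $\tilde Y\to Y$, an integer $k\ge0$, maps $x_1,\dots,x_k:\tilde Y\to X$, and functions $c_0,\dots,c_k\in C^\infty(\tilde Y)$ with $c_1,\dots,c_k>0$, subject to three conditions.

1. Each $x_i$ is holomorphic or antiholomorphic, and $x=(x_1,\dots,x_k):\tilde Y\to X^k$ is a submersion. On the orthogonal complement of its fibers the metric of $\sigma$ equals $\sum_{i\ge1}c_i\,x_i^*g_0$.
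2. The vector fields $Z_i=\frac12\operatorname{grad}c_i$, $0\le i\le k$, are holomorphic and tangent to the fibers, and the Poisson brackets $\{c_i,c_j\}$ vanish.
3. Deck transformations fix $c_0$ and permute the pairs $(x_i,c_i)$, $i\geq 1$.

The $Z_i$ commute. For $t\in\mathbb R^{k+1}$ let $e^{t\cdot Z}$ be the time one flow of $\sum t_iZ_i$, and put
$$\Theta(t,y)=\int_0^1\sum_i t_ic_i(e^{st\cdot Z}y)\,ds .$$
The *Calabi map* of the fibration is
$$F(u)(y)=\Theta\big(E(u),u(x_1(y)),\dots,u(x_k(y));\,y\big). \tag{1.3}$$
By condition 3, $F(u)$ descends to $Y$.

Our main results are the next two theorems. The normalization $F(0)=0$ can always be arranged by replacing $\sigma$ with $\sigma_{F(0)}$.

**Theorem 1.2.** *A continuous map $F:\mathcal H\to\mathcal H'$ with $F(0)=0$ preserves distances if and only if it is the Calabi map of a fibration for which both $c_1^2+\dots+c_k^2$ and $(c_0+c_1+\dots+c_k)^2$ have average $1$.*

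**Theorem 1.3.** *The totally geodesic maps $F:\mathcal H\to\mathcal H'$ with $F(0)=0$ are precisely the Calabi maps.*

All the features in Definition 1.1 occur.

- If $k=1$, $c_1=1$, $c_0=0$ and $x$ is holomorphic, then $F(u)=u\circ x$. The definition asks that $\sigma-x^*\omega$ be semipositive of rank $m-n$, which is a homogeneous Monge–Ampère equation. Coverings and products are examples. So are smooth polarized families of abelian varieties with their Betti forms, whose fibers may vary in moduli.
- If $Y=X^k$ with a product metric, we obtain $F(u)=\sum c_i\,u\circ x_i$. To obtain nontrivial permutations, divide $X^k\times W$ by a group that permutes the copies of $X$ and acts freely on a Kähler manifold $W$.
- Suppose $\omega=i\partial\bar\partial\rho$, where $\rho$ is the logarithm of a squared Hermitian norm on a line bundle. Let $Y$ be the projective completion of the bundle, with a Kähler form $\sigma=i\partial\bar\partial f(\rho)$ as in [Ca]. Then $c_1=f'(\rho)$, and $F(u)=f(\rho+u)-f(\rho)$ is not linear.

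Fibrations of the last kind are familiar in the study of extremal metrics, see [ACGT, AJL]. Theorem 1.3 shows that the geometry of $\mathcal H$ singles out this construction.

**Corollary 1.4.** *Let $F$ be as in Theorem 1.3, and suppose it is not a function of $E$ alone. Then a finite cover of $Y$ has a holomorphic or antiholomorphic submersion onto $X$. If $m=n$, then*
$$F(u)=c_1\,u\circ x+c_0E(u),\qquad \sigma=\pm c_1x^*\omega,$$
*with constants $c_1>0$, $c_0$ and a holomorphic or antiholomorphic covering $x:Y\to X$. If $Y$ is simply connected and $b_2(Y)=1$, then necessarily $m=n$.*

Darvas's theorem is the case in which $x$ is an automorphism, $c_1=1$, and $c_0=0$ or $-2$.

The proofs start from a local result, which describes the differential as [L, Theorem 1.1] does for isometries.

**Theorem 1.5.** *Let $\mathcal U\subset\mathcal H$ be open, $F:\mathcal U\to\mathcal H'$ totally geodesic, and $u\in\mathcal U$. There is a dense open $Y_*\subset Y$ near each point of which*
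$$F_*\xi=\sum_{i=1}^kc_i\,\xi\circ x_i+c_0\,E_*\xi,\qquad \xi\in T_u\mathcal H. \tag{1.4}$$
*Here the $x_i$ are smooth maps to $X$ with distinct values, the $c_i$ are smooth functions, and $c_1,\dots,c_k$ do not vanish. With suitable signs $\epsilon_i$, the Poisson brackets of $\omega_u$ and $\sigma_{F(u)}$ satisfy*
$$\{c_i,c_j\}=\{c_i,\xi\circ x_j\}=0,\qquad \{\xi\circ x_i,\eta\circ x_j\}=\delta_{ij}\frac{\epsilon_i}{c_i}\{\xi,\eta\}\circ x_i. \tag{1.5}$$
*In particular $kn\le m$. Moreover, there are numbers $a,b\ge0$ such that*
$$\|F_*\xi\|_{F(u)}^2=a\,\|\xi-E_*\xi\|_u^2+b\,(E_*\xi)^2. \tag{1.6}$$

**Theorem 1.6.** *Suppose in addition that $\mathcal U$ is connected, and open in $\mathcal H$ for the $C^1$ topology. Then the $x_i$ and $c_i$ extend to a finite Galois cover of $Y$, on which (1.4), (1.5) and conditions 1 and 3 of Definition 1.1 hold for $\omega_u$ and $\sigma_{F(u)}$. The cover and the maps $x_i$ do not depend on $u$.*

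One cannot replace $C^1$ by $C^2$ here. By [L, Theorem 1.4], any analytic symplectomorphism between analytic Kähler forms gives an isometry of $C^2$ neighborhoods.

We follow [L] in passing from curvature to double Poisson brackets. The description of isomorphisms of Poisson algebras in [AG], on which [L] relies, does not apply to our maps, and Section 2 supplies a structure theorem for homomorphisms. It is similar in spirit to the orbit classification in [CM]. In Section 3 we measure the failure of $x_i$ to be holomorphic by a matrix that solves a Riccati equation, and would blow up unless it were zero. Obstructions from second order jets at a fixed point appear earlier in [LV]. Section 4 rules out branching. Section 5 uses holomorphic maps into the Siegel disc, a device known from [LS]; compare also [B]. Section 6 shows that continuous distance preserving maps are smooth.

Some questions remain open. Our proof of Theorem 1.2 uses continuity in the $C^\infty$ topologies, and we do not classify embeddings into the metric completion of $\mathcal H'$. For a general open $\mathcal U$, we do not describe the behavior of the $x_i$ at points outside $Y_*$.

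A word on notation. We define $\operatorname{sgrad}\xi$ by $\iota_{\operatorname{sgrad}\xi}\,\omega=d\xi$, and put $\{\xi,\eta\}=(\operatorname{sgrad}\xi)\eta$. On a Kähler manifold $\operatorname{grad}=J\operatorname{sgrad}$. A map between Fréchet spaces is smooth if its iterated directional derivatives exist and are jointly continuous.

## 2. Homomorphisms of Poisson algebras

Until the proof of Theorem 1.5, $(X,\omega)$ and $(Y,\sigma)$ are just closed connected symplectic manifolds, of dimensions $2n$ and $2m$. Let $\mu$ and $\mu'$ be their normalized volumes, and let $\mathfrak g\subset C^\infty(X)$ consist of the functions of mean zero. There are $\zeta_1,\dots,\zeta_r$ such that every element of $\mathfrak g$ can be written as $\sum\{\eta_j,\zeta_j\}$; see [AG] and [L, Lemma 4.6].

**Lemma 2.1.** *Suppose a continuous linear map $\Phi:C^\infty(X)\to C^\infty(Y)$ satisfies*
$$\{\{\Phi\xi,\Phi\eta\},\Phi\zeta\}=\Phi\{\{\xi,\eta\},\zeta\}. \tag{2.1}$$
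*Then $\Phi$ determines continuous Lie algebra homomorphisms $\pi_\pm:C^\infty(X)\to C^\infty(Y)$, vanishing on constants, such that*
$$\Phi\xi=\pi_+\xi-\pi_-\xi+\Big(\int\xi\,d\mu\Big)\Phi1 .$$
*The images of $\pi_+$ and $\pi_-$ commute with each other and with $\Phi1$.*

*Proof.* Suppose $\sum\{\xi_j,\eta_j\}=0$. By (2.1), $h=\sum\{\Phi\xi_j,\Phi\eta_j\}$ commutes with the image of $\Phi$. Hence
$$\int h^2d\mu'=\sum\int\{h,\Phi\xi_j\}\,\Phi\eta_j\,d\mu'=0 .$$
Thus $\Psi\{\xi,\eta\}=\{\Phi\xi,\Phi\eta\}$ defines a linear map $\Psi$ on $\mathfrak g$. It is continuous, because the surjection $(\eta_j)\mapsto\sum\{\eta_j,\zeta_j\}$ is open.

Now (2.1) says that $\{\Psi\xi,\Phi\eta\}=\Phi\{\xi,\eta\}$ for $\xi\in\mathfrak g$. The Jacobi identity then gives $\{\Psi\xi,\Psi\eta\}=\Psi\{\xi,\eta\}$ on $\mathfrak g$. These relations imply that $\pi_\pm=(\Psi\pm\Phi)/2$ are commuting homomorphisms on $\mathfrak g$, which commute with $\Phi1$. Extend them by zero on constants. ∎

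Now let $\pi:C^\infty(X)\to C^\infty(Y)$ be any continuous homomorphism with $\pi1=0$. For $y\in Y$ define a distribution on $X$ by $\lambda_y(\xi)=(\pi\xi)(y)$. If $\varphi_t$ and $\psi_t$ are the Hamiltonian flows of $\xi$ and $\pi\xi$, then $\pi(\eta\circ\varphi_{-t})\circ\psi_t$ has zero $t$-derivative. Therefore
$$\lambda_{\psi_t(y)}(\eta)=\lambda_y(\eta\circ\varphi_t). \tag{2.2}$$
So the family $\{\lambda_y\}$ is invariant under the group $\mathcal G$ generated by Hamiltonian flows on $X$. Recall that $\mathcal G$ is transitive on $k$-tuples of distinct points, for every $k$.

**Lemma 2.2.** *We have $\lambda_y=\nu_y-\nu_y(X)\mu$, where $\nu_y$ is a signed measure with finitely many atoms and no other mass. The number $k(y)$ of atoms is lower semicontinuous and at most $m/n$. The weights of the atoms are uniformly bounded.*

*Proof.* The bilinear form $\lambda_y\{\xi,\eta\}=\{\pi\xi,\pi\eta\}(y)$ has rank at most $2m$. Call $p\in X$ special if this form is nonzero on functions supported in arbitrarily small neighborhoods of $p$. There are at most $m$ special points.

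Near any other point, take for $\xi$ a Darboux coordinate, cut off outside the support of $\eta$. This shows that all first derivatives of $\lambda_y$ vanish there. The complement of a finite set is connected, so $\lambda_y$ is a multiple of $\mu$ plus a distribution with finite support.

Suppose the latter has order $r\ge1$ at $p$. In Darboux coordinates centered at $p$, there is a linear form $\ell$ such that it does not vanish on the germ of $\ell^r$. Let $\eta$ equal $\ell^r$ near $p$ and vanish near the other special points. For every $s>0$ there is a $\varphi\in\mathcal G$, supported in a small ball about $p$ and linear near $p$, with $\ell\circ\varphi=s\ell$ near $p$. Then $\lambda_y(\eta\circ\varphi)$ is unbounded as $s\to\infty$. But (2.2) bounds it by $\sup_Y|\pi\eta|$. Hence $r=0$, and $\lambda_y$ has the stated form, since $\lambda_y(1)=0$.

The rank of $\lambda_y\{\xi,\eta\}$ is now seen to be $2nk(y)$, which proves the claims about $k(y)$. To bound the weights, use (2.2) to move the atoms to fixed points $p_1,\dots,p_k$. Then evaluate on fixed functions in $\mathfrak g$ that equal $1$ at one of these points and $0$ at the others. ∎

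Let $Y_\pi$ be the set where $k(y)$ is locally constant. It is open, dense, and invariant under the flows $\psi_t$.

**Lemma 2.3.** *Near a point of $Y_\pi$ we can write $\nu_y=\sum w_i(y)\delta_{x_i(y)}$ with smooth $w_i$ and $x_i$. These satisfy*
$$\{w_i\,\xi\circ x_i,\ w_j\,\eta\circ x_j\}=\delta_{ij}\,w_i\{\xi,\eta\}\circ x_i. \tag{2.3}$$
*The $|w_i|$ have a positive lower bound on $Y_\pi$.*

*Proof.* Surround the atoms of $\nu_{y_0}$ by small disjoint balls. For $y$ near $y_0$, the form $\lambda_y\{\xi,\eta\}$ is still nonzero on functions supported in each ball. So each ball contains an atom of $\nu_y$, and it contains only one because $k(y)=k(y_0)$.

Any germ $\xi$ at $x_i(y_0)$ extends to an element of $\mathfrak g$ that vanishes near the other atoms. For this extension, $\pi\xi=w_i\,\xi\circ x_i$ near $y_0$. This proves smoothness and (2.3).

Taking $\xi$ or $\eta$ equal to $1$ in (2.3), we find that the $w_i$ commute with each other and with all $\eta\circ x_j$. Consequently
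$$\{\xi\circ x_1,\eta\circ x_1\}=w_1^{-1}\{\xi,\eta\}\circ x_1 .$$
To bound $|w_1(y)|$ from below, we may again assume that the atoms of $\nu_y$ are at $p_1,\dots,p_k$. Fix Darboux coordinates $z_\alpha$ centered at $p_1$ and a Riemannian metric on $Y$. The last formula gives $|d(z_\alpha\circ x_1)|\ge C^{-1}|w_1|^{-1/2}$ at $y$, for some $\alpha$.

Fix $\xi_\alpha\in\mathfrak g$ equal to $z_\alpha^3$ near $p_1$ and to $0$ near $p_2,\dots,p_k$. Near $y$ we have $\pi\xi_\alpha=w_1(z_\alpha\circ x_1)^3$. Its third derivative at $y$ therefore has size at least $C^{-1}|w_1|^{-1/2}$. The finitely many functions $\pi\xi_\alpha$ are bounded in $C^3(Y)$, and the bound follows. ∎

*Proof of Theorem 1.5.* The curvature of (1.1) is a universal multiple of $\{\{\xi,\eta\},\zeta\}$, see [M]. Since $F_*$ commutes with covariant derivatives, $\Phi=F_*|T_u\mathcal H$ satisfies (2.1).

Apply Lemmas 2.2 and 2.3 to $\pi_+$ and $\pi_-$. On $Y_{\pi_+}\cap Y_{\pi_-}$, list the atoms of both as $x_1,\dots,x_k$. For an atom of $\pi_\pm$ with weight $w_i$, put $\epsilon_i=\pm1$ and $c_i=\pm w_i$. With $c_0=\Phi1-\sum_{i\ge1}c_i$ we obtain (1.4).

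Relations (1.5) follow from (2.3) and the commutation properties in Lemma 2.1. They show that $(x_1,\dots,x_k)$ is a submersion. Hence the set $Y_*$ where the $x_i$ are distinct is open and dense.

By Lemma 2.2, the functionals $\xi\mapsto(\Phi\xi)(y)$ are uniformly bounded measures. So $B(\xi,\eta)=\int\Phi\xi\,\Phi\eta\,d\mu'$ is given by a signed measure on $X\times X$. This measure is invariant under the diagonal action of $\mathcal G$, because for $\zeta\in\mathfrak g$
$$B(\{\zeta,\xi\},\eta)+B(\xi,\{\zeta,\eta\})=\int\{\Psi\zeta,\Phi\xi\,\Phi\eta\}\,d\mu'=0 .$$
The orbits of this action are the diagonal and its complement. On each, an invariant measure is a multiple of the volume. This gives (1.6). ∎

## 3. A Riccati equation

Let $u_t$ be a smooth curve in $\mathcal U$, and $v_t=F(u_t)$. Let $\varphi_t$ and $\psi_t$ be the flows of the time dependent vector fields $-\frac12\operatorname{grad}\dot u_t$ on $X$ and $-\frac12\operatorname{grad}\dot v_t$ on $Y$. Then
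$$\varphi_t^*\omega_{u_t}=\omega_{u_0},\qquad\psi_t^*\sigma_{v_t}=\sigma_{v_0}.$$
By (1.1), parallel transport is composition with $\varphi_t^{-1}$, respectively $\psi_t^{-1}$. It commutes with $F_*$. Hence $\psi_t$ carries $Y_*$ at time $0$ to $Y_*$ at time $t$, and the data of Theorem 1.5 satisfy
$$x_i^t\circ\psi_t=\varphi_t\circ x_i^0,\qquad c_i^t\circ\psi_t=c_i^0. \tag{3.1}$$

**Lemma 3.1.** *Suppose $\mathcal U$ is open in the $C^1$ topology. Then on $Y_*$, for $i\ge1$, we have $c_i>0$, and $x_i$ is holomorphic if $\epsilon_i=1$ and antiholomorphic if $\epsilon_i=-1$. Moreover,*
$$\langle d(\xi\circ x_i),d(\eta\circ x_j)\rangle=\frac{\delta_{ij}}{c_i}\langle d\xi,d\eta\rangle\circ x_i,\qquad\langle dc_l,d(\xi\circ x_j)\rangle=0\quad(0\le l\le k). \tag{3.2}$$

*Proof.* Fix $u\in\mathcal U$, $y\in Y_*$ and $i$. Put $p=x_i(y)$, $c=c_i(y)$ and $A=dx_i(y)$. Let $G,\Pi:T_p^*X\to T_pX$ take $d\xi$ to $\operatorname{grad}\xi$ and to $\operatorname{sgrad}\xi$, and define $G',\Pi'$ likewise at $y$. By (1.5),
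$$cA\Pi'A^*=\epsilon_i\Pi. \tag{3.3}$$
Set $M=cAG'A^*$ and $N=G-M$. We will prove that $N=0$.

Choose holomorphic coordinates $z$ centered at $p$. Let $h$ be the real part of an arbitrary complex bilinear symmetric form, so that $J^*hJ=-h$. Put $\xi=\frac12\chi(|z|)\,h(z,z)$, where $\chi$ is a cutoff function equal to $1$ near $0$.

We can make the support of $\chi$, and also $s|\chi'(s)|+s^2|\chi''(s)|$, as small as we please. Then $\|\xi\|_{C^1}$ and $i\partial\bar\partial\xi$ are arbitrarily small. Fix a nonzero bump function $\beta\geq 0$ supported away from all the points $x_j(y)$. If $\xi$ is small enough in this sense, there is a smooth function $\theta$ with $\theta(0)=0$ such that
$$u_t=u+t\xi+\theta(t)\beta\in\mathcal U,\qquad E(u_t)=E(u),\qquad 0\le t\le1 .$$

The flow $\varphi_t$ fixes each $x_j(y)$. By (1.4) and (3.1), $\dot v_t=c_i^t\,\xi\circ x_i^t$ near $\psi_t(y)$. This function and its differential vanish at $\psi_t(y)$. Therefore $\psi_t(y)=y$, and the Hessian of $\dot v_t$ at $y$ is $h'=cA^*hA$. Here $A,G',\Pi',M,N$ now depend on $t$, while $c,G,\Pi$ do not.

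The linearizations of the two vector fields at $p$ and $y$ are $-\frac12Gh$ and $-\frac12G'h'$. Differentiating $A_t\,d\psi_t=d\varphi_t\,A_0$ gives
$$\dot A=-\tfrac12GhA+\tfrac12AG'h'=-\tfrac12NhA .$$
The metric on $T_yY$ changes at the rate $\frac12(h'+J^*h'J)$, so
$$\dot G'=-\tfrac12\big(G'h'G'+\Pi'h'\Pi'^*\big).$$
Using (3.3) and $\Pi h\Pi^*=-GhG$, we obtain
$$\dot M=-\tfrac12\big(NhM+MhN+MhM-GhG\big)=\tfrac12NhN .$$
Thus $\dot N=-\frac12NhN$ on $[0,1]$.

The matrix $Q=N_t(1+\frac t2hN_0)-N_0$ satisfies $\dot Q=-\frac12N_thQ$ and $Q(0)=0$. So it vanishes, and
$$N_1\big(1+\tfrac12hN_0\big)=N_0. \tag{3.4}$$
Suppose $e=N_0\alpha\ne0$ for some covector $\alpha$. Any complex linear form is obtained by pairing $e$ through some complex bilinear symmetric form. Hence we can choose $h$ with $he=-2\alpha$. Applied to $\alpha$, (3.4) then gives $0=e$, a contradiction. So $N_0=0$.

It follows that $c>0$ and that $\sqrt c\,A^*$ embeds $T_p^*X$ isometrically in $T_y^*Y$. By (3.3) this embedding also preserves the symplectic forms, up to the sign $\epsilon_i$. The equality case of the Cauchy–Schwarz inequality shows that $AJ=\epsilon_iJA$.

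Finally, the covectors $d(\xi\circ x_j)$ span a $J$-invariant space for each $j$. So the remaining relations in (3.2) follow from (1.5). ∎

## 4. The proof of Theorem 1.6

Fix $u\in\mathcal U$ and consider $\pi=\pi_+$. The case of $\pi_-$ is the same, after conjugating the complex structure of $X$ and changing the sign of the weights.

By density, Lemma 3.1 applies to the atoms of $\pi$ throughout $Y_\pi$. Together with Lemmas 2.2 and 2.3, it shows that the $x_i$ are holomorphic there, and that
$$C^{-1}\le c_i\le C,\qquad |dx_i|\le C .$$
Let $y_j\in Y_\pi$ tend to $y\in Y$. Any weak limit of the $\nu_{y_j}$ has finite support, and so equals $\nu_y$ by Lemma 2.2. Hence every $\nu_y$ is a positive measure whose atoms have weight at least $C^{-1}$. The same argument shows that $\nu_y$ depends continuously on $y$. Thus atoms can collide, but they cannot disappear.

Fix $y_0\in Y$. Choose disjoint coordinate balls about the atoms of $\nu_{y_0}$, and regard their union as a bounded open subset of $\mathbb C^n$. Let $B$ be a coordinate ball about $y_0$, so small that for $y\in B$ the atoms of $\nu_y$ lie in a fixed compact part of this set.

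Let $k$ be the maximum of $k(y)$ on $B$, and $U\subset B\cap Y_\pi$ the open set where it is attained. Choose a linear form $\ell$ on $\mathbb C^n$ that separates the atoms at some point of $U$. Define
$$D=\prod_{i\ne j}\big(\ell(x_i)-\ell(x_j)\big)\ \text{ on }U,\qquad D=0\ \text{ on }B\setminus U .$$
At a boundary point of $U$ in $B$ two atoms collide, so $D$ is continuous. By Radó's theorem $D$ is holomorphic on $B$. It is not identically zero, and $U$ contains the complement of its zero set.

On this complement, consider the unordered $k$-tuple of one-jets
$$(x_i,dx_i)\in\mathbb C^n\times\mathbb C^{nm}.$$
Its symmetric polynomials are bounded and holomorphic, so they extend across $\{D=0\}$. Hence the tuple extends continuously to $B$.

By (3.2), the differentials of a given coordinate of $x_i$ and of $x_j$ are orthogonal when $i\neq j$, and their lengths are bounded below. The $k$ jets therefore stay a definite distance apart, even where the points $x_i$ collide. So near $y_0$ the tuple splits into $k$ continuous branches. These are holomorphic off $\{D=0\}$, hence everywhere.

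The germs of these branches form a finite unramified cover of $Y$. Let $\tilde Y$ be a connected finite Galois cover over which this cover, and the one obtained from $\pi_-$, become trivial. On $\tilde Y$ all the $x_i$ are globally defined.

The first formula in (3.2), with $i=j$, expresses $1/c_i$ through $dx_i$. It shows that $c_i$ extends to a smooth positive function. Then $c_0=F_*1-\sum_{i\ge1}c_i$ extends as well. Relations (1.4), (1.5) and (3.2) hold on $\tilde Y$ by continuity. Condition 1 of Definition 1.1 is a restatement of the first formula in (3.2) together with Lemma 3.1, and condition 3 holds by construction.

Along a curve $u_t$ in $\mathcal U$, we lift $\psi_t$ to $\tilde Y$ and transport these data by (3.1). From (1.4) and (3.2),
$$\langle d\dot v_t,d(\eta\circ x_i^t)\rangle=\langle d\dot u_t,d\eta\rangle\circ x_i^t .$$
In other words, $x_i^t$ maps the generator of $\psi_t$ to the generator of $\varphi_t$. Differentiating (3.1) now shows that $x_i^t$ does not depend on $t$. Since $\mathcal U$ is connected, Theorem 1.6 follows. ∎

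## 5. The proof of Theorem 1.3

Let $F:\mathcal H\to\mathcal H'$ be totally geodesic, with $F(0)=0$. We work on the cover $\tilde Y$ given by Theorem 1.6. To have a Calabi fibration we need one more property.

**Lemma 5.1.** *Each $K_l=\operatorname{sgrad}c_l$, $0\le l\le k$, is holomorphic.*

*Proof.* It suffices to show that $L_{K_l}J=0$ at points $y$ where the $p_i=x_i(y)$ are distinct. Fix $T>0$. We first construct a curve $u_t\in\mathcal H$, $|t|\le T$, smooth on each side of $0$, such that
$$u_0=0,\qquad u_t=\delta_{il}\,t\ \text{ on a fixed neighborhood }W_i\text{ of }p_i,\qquad E(u_t)=\delta_{0l}\,t. \tag{5.1}$$

Pick one more point $p_0$, and disjoint coordinate balls about $p_0,\dots,p_k$ of total volume at most $1/3$. Let $\rho_i\le0$ be supported in the $i$th ball, smooth off $p_i$, and equal to $\log|z|$ near $p_i$. Let $\gamma$ be a smooth convex nondecreasing function, equal to the identity near $0$ and to $-1$ on $(-\infty,-2]$.

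For small $\varepsilon$, the functions $\beta_i=\gamma(\varepsilon\rho_i)$ satisfy $3T\beta_i\in\mathcal H$. Also, for a fixed small $\varepsilon_0$, the function $w=L\gamma(\varepsilon_0\rho_0/L)$ is in $\mathcal H$ for all $L>0$. We have $E(w)\to-\infty$ as $L\to\infty$, because the limit has a logarithmic pole. Fix $L$ with $E(w)<-3T$. Put
$$f_t=2|t|+\sum_{i\ge1}(2|t|-\delta_{il}t)\beta_i,\qquad u_t=f_t+\theta(t)w .$$
By Stokes' theorem, $\mu_{f_t}$ and $\mu_0$ give each ball the same mass. Hence
$$|t|\le\int f_t\,d\mu_{f_t}\le E(f_t)\le2|t| .$$
Moreover $E(u_t)=E(f_t)+E(\theta(t) w)$, and $E(\theta w)$ has negative derivative for $\theta\in[0,1]$. So there is a unique $\theta(t)\in[0,1]$ for which (5.1) holds, and it is smooth on each side of $0$.

Over $W=\prod W_i$, formula (1.4) gives $\dot v_t=c_l^t$. The flow $\psi_t$ preserves the fibers of $x$ over $W$. So does the flow $\kappa_s$ of $K_l$, which exists for all $s$. Consider the complex structures
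$$J_{s,t}=\kappa_s^*\psi_t^*J ,$$
all of which are compatible with $\sigma$. Integrability gives $L_{JV}J=J\,L_VJ$ for every vector field $V$. With (3.1), this yields
$$\partial_tJ_{s,t}=-\tfrac12J_{s,t}\,\partial_sJ_{s,t}.$$

The complex structures on $T_y\tilde Y$ compatible with $\sigma$ form a complex manifold under $\dot J\mapsto J\dot J$. It is biholomorphic to a bounded domain, the Siegel disc. We have just shown that $J_{s,t}(y)$ is a holomorphic function of $s-it/2$ with values in this domain, for $0<|t|<T$. By continuity it is holomorphic across $t=0$ too.

Cauchy's estimate now gives $|(L_{K_l}J)(y)|\le C/T$, with $C$ independent of $T$. Let $T\to\infty$. ∎

By (1.5), (3.2) and Lemma 5.1, the data at $u=0$ form a Calabi fibration. The same is true at every other potential, since any potential can serve as the origin.

To identify $F$, fix $u\in\mathcal H$ and follow the curve $u_s=su$, with $v_s=F(u_s)$. By (3.1), $K_i^s=\operatorname{sgrad}c_i^s$ is the push-forward of $K_i$ by $\psi_s$. Since $K_i^s$ is holomorphic and $\{c_i^s,\dot v_s\}=0$,
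$$\partial_sK_i^s=\tfrac12[J\operatorname{sgrad}\dot v_s,K_i^s]=\tfrac12J[\operatorname{sgrad}\dot v_s,K_i^s]=0 .$$
So $\frac12\operatorname{grad}c_i^s=Z_i$ for all $s$. In particular $Z_ic_j^s=Z_jc_i^s$.

On a fixed fiber of $x$, put $\tau(s)=(E(su),\,su\circ x_1,\dots,su\circ x_k)$. This is a curve in $\mathbb R^{k+1}$, and $\dot v_s=\sum\dot\tau_jc_j^s$ on the fiber. By (3.1),
$$\dot c_i^s=Z_i\dot v_s=\sum_j\dot\tau_j\,Z_jc_i^s .$$
This transport equation has the unique solution $c_i^s=c_i\circ e^{\tau(s)\cdot Z}$. On the other hand, $Z_ic_j=Z_jc_i$ implies
$$\frac{\partial\Theta}{\partial t_i}=c_i\circ e^{t\cdot Z},\qquad Z_i\Theta=c_i\circ e^{t\cdot Z}-c_i. \tag{5.2}$$
Hence $\dot v_s=\partial_s\Theta(\tau(s),\cdot)$, and integration gives (1.3).

It remains to prove the converse.

**Lemma 5.2.** *The Calabi map of any Calabi fibration takes values in $\mathcal H'$ and is totally geodesic.*

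*Proof.* The flows of $Z_i$ and $JZ_i$ define a holomorphic action $\mathcal A:\mathbb C^{k+1}\times\tilde Y\to\tilde Y$. We claim that on $\mathbb C^{k+1}\times\tilde Y$
$$\mathcal A^*\sigma=\sigma+i\partial\bar\partial\,\Theta(\operatorname{Re}\tau,y). \tag{5.3}$$
Indeed, both sides are closed real $(1,1)$-forms, and they agree on $\{0\}\times\tilde Y$. By (5.2), both have contraction $\frac i2\bar\partial(c_j\circ\mathcal A)$ with $\partial/\partial\tau_j$. So their difference is pulled back from $\tilde Y$, and is zero.

Let $u\in\mathcal H$, $v=F(u)$, and $q=(q_1,\dots,q_k)\in X^k$. Near $q_i$ choose a function $h_i$ such that $h_i\circ x_i$ is holomorphic, and such that $u-\operatorname{Re}h_i$ and its differential vanish at $q_i$. Over a neighborhood of $q$, the map
$$\phi(y)=\mathcal A\big(E(u),h_1(x_1(y)),\dots,h_k(x_k(y));\,y\big)$$
is biholomorphic and preserves the fibers.

Pull back (5.3) accordingly, and expand $\Theta$ to first order in $t$ using (5.2). At the points of the fiber over $q$ we obtain
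$$\sigma_v=\phi^*\Big(\sigma+\sum_{i\ge1}c_i\,i\partial\bar\partial(u\circ x_i)\Big).$$
The form in parentheses differs from $\sigma$ only on the orthogonal complement of the fibers, where its metric is $\sum c_i\,x_i^*g_u$. Thus $v\in\mathcal H'$. Also, condition 1 of Definition 1.1 holds for $\omega_u$, $\sigma_v$ and the functions $c_i^u=c_i\circ e^{t\cdot Z}$, where $t=(E(u),u\circ x_1,\dots,u\circ x_k)$.

By (5.2), $F_*$ is given by (1.4) with these $c_i^u$, and $c_i^u=c_i+Z_iv$. As $v$ is invariant under $JZ_i$, the gradient of $c_i^u$ with respect to $\sigma_v$ is $2Z_i$. So (3.2) holds at every $u$.

Along any curve $u_t$, these facts give
$$\nabla_tc_i^{u_t}=\dot c_i^{u_t}-Z_i\dot v_t=0,\qquad\nabla_t(\xi\circ x_i)=(\nabla_t\xi)\circ x_i .$$
We also have $\frac d{dt}E_*\xi=E_*\nabla_t\xi$. Since (1.1) obeys the Leibniz rule, (1.4) shows that $\nabla_tF_*\xi=F_*\nabla_t\xi$. ∎

This completes the proof of Theorem 1.3.

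*Proof of Corollary 1.4.* The assumption means that $k\ge1$, so $x_1$ is a submersion of the required kind.

If $m=n$, then $k=1$ and the fibers are finite. Hence $c_0$ and $c_1$ are constant, and $x_1$ descends to $Y$.

If $Y$ is simply connected, then $\tilde Y=Y$. One of the forms $\pm x_1^*\omega$ is semipositive and nonzero. When $b_2(Y)=1$ its class is a Kähler class, whose $m$th power cannot vanish. So $m\le n$. ∎

## 6. The proof of Theorem 1.2

We use the following known facts.

Any $u_0,u_1\in\mathcal H$ are joined by smooth curves $u_t^\varepsilon$ satisfying $(\nabla_t\dot u^\varepsilon)\,\mu_{u^\varepsilon}=\varepsilon\mu_0$. As $\varepsilon\to0$, they converge in $C^1([0,1]\times X)$ to the weak geodesic $u_t$. This is the unique continuous plurisubharmonic solution of the homogeneous Monge–Ampère equation with the given boundary values. It satisfies $d(u_0,u_1)=\|\dot u_0\|_{u_0}$ and $E_*\dot u_0=E(u_1)-E(u_0)$, see [Ch].

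The completion of $\mathcal H$ is a CAT(0) space, and weak geodesics are its geodesics [Da1]. For $u\in\mathcal H$ and a bounded potential $w$, one has [Da2]
$$C^{-1}\|u-w\|_{L^2(\mu_u)}\le d(u,w)\le\sup|u-w|. \tag{6.1}$$

**Lemma 6.1.** *For a Calabi map $F$, let $a$ and $b$ be the averages of $\sum_{i\ge1}c_i^2$ and $(\sum_{i\ge0}c_i)^2$. Then*
$$d(F(u_0),F(u_1))^2=a\,d(u_0,u_1)^2+(b-a)\big(E(u_1)-E(u_0)\big)^2 .$$

*Proof.* The points $x_i(y)$ are distinct for almost every $y$. So the measure on $X\times X$ in the proof of Theorem 1.5 has mass $a$ on the diagonal, and total mass $b$. Thus (1.6) holds with these constants. By (3.1) they do not depend on $u$.

By (1.5), the flow of $c_i\,\xi\circ x_i$ covers the flow of $\epsilon_i\xi$ under $x_i$. Hence $x_i$ pushes the normalized volume of $\sigma_{F(u)}$ to a $\mathcal G$-invariant probability measure, which must be $\mu_u$.

Let $v_t^\varepsilon=F(u_t^\varepsilon)$. Then
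$$\nabla_t\dot v^\varepsilon=\sum_{i\ge1}c_i\,(\nabla_t\dot u^\varepsilon)\circ x_i+\varepsilon c_0 .$$
This function is at least $-C\varepsilon$, and its integral against the volume of $\sigma_{v^\varepsilon}$ is $O(\varepsilon)$. Regard $t$ as the real part of a complex variable, modulo imaginary translations. Then $v^\varepsilon+C\varepsilon t^2$ is $\sigma$-plurisubharmonic, and its Monge–Ampère mass is $O(\varepsilon)$.

By (1.3), $v^\varepsilon$ converges in $C^1$. The limit is therefore the weak geodesic from $F(u_0)$ to $F(u_1)$. Its initial speed is $\lim\|F_*\dot u_0^\varepsilon\|$, and (1.6) gives the formula. ∎

In view of Lemma 6.1 and Theorem 1.3, Theorem 1.2 will follow from the next result.

**Lemma 6.2.** *A continuous distance preserving map $F:\mathcal H\to\mathcal H'$ is smooth and totally geodesic.*

*Proof.* We begin with an estimate for midpoints. Let $w$ range over a compact set of potentials, and let $\delta=\|f\|_{C^3}$ be small. The curve
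$$\gamma_t=w+tf+\tfrac14(t^2-1)|df|_w^2,\qquad -1\le t\le1,$$
has $\nabla_t\dot\gamma=O(\delta^3)$. So $\gamma_t\pm C\delta^3(t^2-1)$ are a subsolution and a supersolution of the geodesic equation. By the comparison principle, the midpoint of $w-f$ and $w+f$ is
$$w-\tfrac14|df|_w^2+O(\delta^3), \tag{6.2}$$
uniformly on the manifold.

Let $(u,\xi)$ range over a compact subset of $\mathcal H\times C^\infty(X)$. For small $t$ put $u_t=u+t\xi$ and $v(t)=F(u_t)$. All the estimates below are uniform in $u,\xi,t$.

By continuity, the $v(t)$ lie in a compact subset of $\mathcal H'$, and so are bounded in every $C^r$. By (6.1), $v$ is Lipschitz as a map into $L^2(Y)$. By interpolation,
$$f=\tfrac12\big(v(t+h)-v(t-h)\big)$$
has $C^3$ norm $O(h^{0.9})$.

The map $F$ extends isometrically to the completions, and there it takes midpoints to midpoints. Apply (6.2) on both $X$ and $Y$, and use (6.1). With $w=\frac12(v(t+h)+v(t-h))$, we obtain
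$$w-\tfrac14|df|_w^2=F\Big(u_t-\frac{h^2}4|d\xi|_{u_t}^2\Big)+O(h^{2.7})\qquad\text{in }L^2(Y). \tag{6.3}$$

The right side of (6.3) is $v(t)+O(h^2)$. So the second differences of $v$ are $O(h^{1.8})$ in $L^2$. By interpolation they are $O(h^{3/2})$ in every $C^r$. It follows that $v$ is of class $C^{1,1/2}$ with values in every $C^r$.

Thus the difference quotients $(F(u+h\xi)-F(u))/h$ converge, uniformly on compact sets of pairs $(u,\xi)$. Their limit is jointly continuous. This means that $F$ is $C^1$, and in particular that $F_*$ is linear.

We may now subtract $v(t)$ from (6.3), divide by $h^2$, and let $h\to0$. The result is
$$\ddot v=\tfrac12|d\dot v|_v^2-\tfrac12F_*|d\xi|_{u_t}^2 ,$$
at first in the sense of distributions in $t$. The right side is a continuous function of $(u_t,\xi)$ with values in $C^\infty(Y)$, and it is quadratic in $\xi$. By polarization on finite dimensional affine subspaces, $F$ is $C^2$ and satisfies (1.2).

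Finally, if $F$ is $C^r$, then the right side of (1.2) is $C^{r-1}$, so $F$ is $C^{r+1}$. Hence $F$ is smooth. ∎
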